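# Separation of Γ-convex sets by one lemma used twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury, Klep, Mancuso, McCullough and Pascoe proved that bounded, strongly closed, operator Γ-convex sets are cut out by Γ-pencils of finite size. Their proof combines the Effros–Winkler separation theorem with a compactness theorem for operator tuples modulo unitary equivalence. We give a short proof that invokes neither. One elementary approximation lemma is applied twice: first to $\Gamma$, to construct a dilation, and then to $(x,x^2)$, to show that the dilation lies in the given set. The bound on the size of the pencil and the matricial version of the theorem follow as well.

## 1. The theorem

Let $H=\ell^2$, with orthonormal basis $e_1,e_2,\dots$. A *tuple* is a finite tuple of bounded self-adjoint operators on a common complex Hilbert space. Operations on tuples are coordinatewise, and $\|X\|=\max_j\|X_j\|$. The words *weak* and *strong* refer to the operator topologies, and *positive* means positive semidefinite. A *compression* of $X$ is a tuple $V^*XV$ with $V$ an isometry.

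The following definitions are those of [JKMMP]. A set of tuples on $H$ is *free* if it is closed under unitary conjugation and finite direct sums, where $H\oplus H$ is identified with $H$. A free set is *operator convex* if it is also closed under compression by isometries $H\to H$. The smallest operator convex set containing $S$ is denoted $\operatorname{opco}S$.

Fix a tuple $\Gamma=(\gamma_1,\dots,\gamma_r)$ of symmetric polynomials in noncommuting self-adjoint variables $x_1,\dots,x_g$, with $\gamma_j=x_j$ for $j\le g$. A free set $K$ of $g$-tuples is *operator Γ-convex* if, for every $X\in K$ and every isometry $V:H\to H$,
$$
V^*\Gamma(X)V=\Gamma(V^*XV)\quad\Longrightarrow\quad V^*XV\in K .
$$

A *pencil of size $N$* is an expression $M(z)=A_0+\sum_{j=1}^r A_jz_j$ with Hermitian $N\times N$ matrices $A_j$. Its value at a tuple $W$ is
$$
M(W)=A_0\otimes I+\sum_{j=1}^r A_j\otimes W_j .
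$$
It is *monic* if $A_0=I$. The matrix polynomial $M\circ\Gamma$ is called a *Γ-pencil*. All pencils in this paper have finite size.

**Theorem 1** ([JKMMP, Theorem 3.8]). *Let $K$ be bounded, strongly closed and operator Γ-convex, with $0\in\operatorname{opco}\Gamma(K)$. Let $Y$ be a $g$-tuple on $H$ that is not in $K$.*

*(a) There is a monic pencil $M$ that is positive on $\operatorname{opco}\Gamma(K)$ but not at $\Gamma(Y)$. Thus $K$ is the intersection of the positivity sets of the monic Γ-pencils that are positive on $K$.*

*(b) Suppose that $0\in K$, that $\Gamma(0)=0$, and that $Y=Y'\oplus0$ with $Y'$ acting on a space of finite dimension $\ell$. Then $M$ can be chosen of size $\ell$.*

Theorem 1.5 of [JKMMP] is the case of (a) in which $0\in K$ and $\Gamma(0)=0$. The matricial version, Theorems 1.4 and 2.4 there, is proved in Section 6.

## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the original one. It has four parts.

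1. **Compactness.** For a bounded sequence of operator tuples $X^{(n)}$, there are unitaries $U_n$ such that $U_n^*X^{(n)}U_n$ and $U_n^*$ both converge strongly along a subsequence. This is quoted from Mancuso's theory of shift forms [M].
2. **Closedness.** Part 1, applied simultaneously to tuples and isometries, shows that $\operatorname{opco}\Gamma(K)$ is strongly closed [JKMMP, Theorem 3.3].
3. **Matricial separation.** The Effros–Winkler theorem [EW] is quoted. Its usual proof finds a separating functional, dominates it by a state using a minimax lemma, and builds a pencil from the two [HM, §6]. Kriel [Kr] presents this method and an alternative through completely positive maps.
4. **Transfer.** A closed matrix convex set is attached to each strongly closed operator convex set containing $0$. This carries part 3 over to operators [JKMMP, Theorem 3.5, Lemma 3.6, Proposition 3.7].

The later paper [KMS] also derives the matricial version from the Effros–Winkler theorem.

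What is new here is the proof, in which **separation and closedness come from the same lemma**. That lemma turns pencil inequalities into weak approximation (Section 3). For the tuple $(x,x^2)$, weak approximation is automatically strong approximation. Membership in $K$ can therefore be certified by polynomial inequalities, and these pass at once to an abstractly constructed limit.

This removes parts 1 and 4. Part 2 becomes a corollary instead of a prerequisite. In place of part 3, one hyperplane supplies all the coefficients of the pencil, with no minimax step. Beyond basic Hilbert space theory, we use only a diagonal subsequence and the separation of a point from a closed convex cone in $\mathbb R^d$.

The individual devices have precedents.

- Pairs $(T^*T,T^*RT)$ are used by Hartz and Lupini [HL] to reduce matrix convexity to ordinary convexity.
- Identity (2) below is familiar from proofs of Arveson's extension theorem [P, Chapter 6].
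- Corollary 3 is in the spirit of Hadwin's work on closures of unitary orbits [H].
- The Hilbert space of sequences in Section 4 is a GNS-type construction going back to Calkin [C].

No result from these sources is assumed.

## 3. The lemma

Say that a tuple $W$ **obeys** a set of tuples $S$ if every pencil that is positive on $S$ is positive at $W$. For an isometry $V$,
$$
M(V^*WV)=(I\otimes V)^*M(W)(I\otimes V). \tag{1}
$$
So positivity of a pencil passes to compressions. It also passes to direct sums and weak limits. In particular, the tuples on $H$ at which a given pencil is positive form a weakly closed operator convex set.

**Lemma 2.** *Let $S$ be a nonempty set of $r$-tuples such that the direct sum of any two members is unitarily equivalent to a member. Let $W$ be an $r$-tuple on $\mathbb C^N$. If every pencil of size $N$ that is positive on $S$ is positive at $W$, then $W$ is a limit of compressions of members of $S$.*

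*Proof.* Put $W_0=I$, and put $R_0=I$ for each $R\in S$. In the real vector space of $(r+1)$-tuples of Hermitian $N\times N$ matrices, consider
$$
\mathcal C=\{(T^*R_jT)_{j=0}^r:\ R\in S,\ T\text{ a linear map from }\mathbb C^N\text{ to the space of }R\}.
$$
This is a convex cone. To scale an element, scale $T$. To add two elements, use $R\oplus R'$ and the column $\binom{T}{T'}$.

Suppose that $(W_j)_{j=0}^r\notin\overline{\mathcal C}$. A separating hyperplane gives Hermitian matrices $A_0,\dots,A_r$ with
$$
\sum_{j=0}^r\operatorname{tr}(A_j^{\mathsf t}W_j)<0\le\sum_{j=0}^r\operatorname{tr}(A_j^{\mathsf t}\,T^*R_jT)\qquad\text{for all }R,T,
$$
where $\mathsf t$ denotes the transpose. Let $M(z)=A_0+\sum_{j\ge1}A_jz_j$. Expanding the inner product gives
$$
\sum_{j=0}^r\operatorname{tr}(A_j^{\mathsf t}\,T^*R_jT)=\langle M(R)\tau,\tau\rangle,\qquad\text{where }\tau=\sum_{k=1}^Ne_k\otimes Te_k. \tag{2}
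$$
Every vector of the tensor product has the form $\tau$, so $M$ is positive on $S$. The same identity with $R=W$ and $T=I$ shows that $M(W)$ is not positive. This contradicts the hypothesis.

Hence there are $R^{(n)}\in S$ and maps $T_n$ with $T_n^*T_n\to I$ and $T_n^*R^{(n)}T_n\to W$. For large $n$, the map $V_n=T_n(T_n^*T_n)^{-1/2}$ is defined and is an isometry, and $V_n^*R^{(n)}V_n\to W$. ∎

On $H$, the compressions can be absorbed into $S$.

**Corollary 3.** *Let $S$ be a nonempty bounded free set. Every tuple $W$ on $H$ that obeys $S$ is the weak limit of a sequence in $S$.*

*Proof.* Let $J_n:\mathbb C^n\to H$ be the inclusion onto the span of $e_1,\dots,e_n$. By (1), $J_n^*WJ_n$ obeys $S$. Lemma 2 gives $R\in S$ and an isometry $V:\mathbb C^n\to H$ with $\|V^*RV-J_n^*WJ_n\|<1/n$.

Choose a unitary $U$ on $H$ with $UJ_n=V$, and put $R^{(n)}=U^*RU\in S$. Then $\|J_n^*(R^{(n)}-W)J_n\|<1/n$. So the bounded sequence $R^{(n)}$ converges to $W$ entrywise, and therefore weakly. ∎

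## 4. Using the lemma twice

**Proposition 4.** *Let $K$ be a nonempty, bounded, strongly closed free set of $g$-tuples. If a tuple $W$ on $H$ obeys $\Gamma(K)$, then $W=V^*\Gamma(Z)V$ for some $Z\in K$ and some isometry $V:H\to H$.*

*Proof.* The image of $K$ under any finite tuple of symmetric polynomials is again a nonempty bounded free set, so Corollary 3 applies to it.

**Step 1: the first application.** Corollary 3, applied to $\Gamma(K)$, gives $X^{(n)}\in K$ with $\Gamma(X^{(n)})\to W$ weakly. Pass to a diagonal subsequence along which $\langle w(X^{(n)})e_k,e_l\rangle$ converges for every word $w$ and all $k,l$. Since $K$ is bounded, $\langle p(X^{(n)})h,h'\rangle$ then converges for every polynomial $p$ and all $h,h'\in H$.

**Step 2: the limit tuple.** Let $E$ be the linear span of the $H$-valued sequences $(p(X^{(n)})h)_n$, where $p$ is a polynomial and $h\in H$. For $\xi,\eta\in E$ and $h\in H$, define
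$$
\langle\xi,\eta\rangle=\lim_n\langle\xi_n,\eta_n\rangle,\qquad Z_j\xi=(X^{(n)}_j\xi_n)_n,\qquad Vh=(h,h,\dots).
$$
The limit exists by Step 1, since $\langle p(X^{(n)})h,q(X^{(n)})h'\rangle=\langle(q^*p)(X^{(n)})h,h'\rangle$.

Factor out the null vectors and complete, obtaining a Hilbert space $\widehat H$. The map $V:H\to\widehat H$ is an isometry. Each $Z_j$ is symmetric on $E$ and bounded by $\sup_{X\in K}\|X\|$, so it defines a bounded self-adjoint operator on $\widehat H$. The space $\widehat H$ contains $VH$ and is the closed span of the countably many vectors $w(Z)Ve_k$. It is therefore separable and infinite-dimensional, and we identify it with $H$ by any unitary.

For a $d\times d$ matrix polynomial $F$ and $\xi\in\mathbb C^d\otimes E$, the definitions give
$$
\langle F(Z)\xi,\xi\rangle=\lim_n\langle F(X^{(n)})\xi_n,\xi_n\rangle. \tag{3}
$$
Taking $F=\gamma_j$ and $\xi=Vh$ shows that $V^*\Gamma(Z)V=W$. It remains to prove that $Z\in K$.

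**Step 3: the second application.** Let $Q(x)=(x_1,\dots,x_g,x_1^2,\dots,x_g^2)$. By (3), every matrix polynomial that is positive on $K$ is positive at $Z$. In particular, $Q(Z)$ obeys $Q(K)$.

Corollary 3, applied to $Q(K)$, gives $Z^{(n)}\in K$ such that $Z_j^{(n)}\to Z_j$ and $(Z_j^{(n)})^2\to Z_j^2$ weakly for each $j$. For every $h\in H$,
$$
\|Z_j^{(n)}h-Z_jh\|^2=\langle(Z_j^{(n)})^2h,h\rangle-2\operatorname{Re}\langle Z_j^{(n)}h,Z_jh\rangle+\|Z_jh\|^2\longrightarrow0 .
$$
Thus $Z^{(n)}\to Z$ strongly. Since $K$ is strongly closed, $Z\in K$. ∎

## 5. Proof of Theorem 1

The set $K$ is nonempty because $0\in\operatorname{opco}\Gamma(K)$.

**Separation.** Suppose that $\Gamma(Y)$ obeys $\Gamma(K)$. Proposition 4 gives $\Gamma(Y)=V^*\Gamma(Z)V$ with $Z\in K$ and $V$ an isometry. The first $g$ coordinates say that $Y=V^*ZV$, so $V^*\Gamma(Z)V=\Gamma(V^*ZV)$. By Γ-convexity, $Y\in K$, a contradiction.

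Hence some pencil $M$ is positive on $\Gamma(K)$ but not at $\Gamma(Y)$. Any such pencil is positive on $\operatorname{opco}\Gamma(K)$, since its positivity set is operator convex. Evaluating at $0$ shows that its constant term $A_0$ is positive.

**Size.** In case (b), $\Gamma(Y)=\Gamma(Y')\oplus0$. Since $A_0\succeq0$, the pencil $M$ is not positive at $\Gamma(Y')$. By (1), $\Gamma(Y')$ is then not a limit of compressions of members of $\Gamma(K)$. Lemma 2 yields a pencil of size $\ell$ that is positive on $\Gamma(K)$ but not at $\Gamma(Y')$, and hence not at $\Gamma(Y)$. Replace $M$ by this pencil.

**Normalization.** In both cases, choose $\varepsilon>0$ so small that $M(\Gamma(Y))+\varepsilon I$ is not positive, and set
$$
\widetilde M=D\,(M+\varepsilon I)\,D,\qquad D=(A_0+\varepsilon I)^{-1/2}. \tag{4}
$$
Then $\widetilde M$ is monic, has the same size as $M$, and is not positive at $\Gamma(Y)$. Wherever $M$ is positive, the value of $\widetilde M$ is at least $\varepsilon D^2\otimes I$, which is positive and invertible. This proves (a) and (b). ∎

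## 6. The matricial theorem and closedness of the hull

In the matricial setting, $K$ consists of tuples of matrices of all sizes. It is Γ-convex if it is closed under direct sums and satisfies the implication in Section 1 for all isometries $V:\mathbb C^m\to\mathbb C^n$. This includes closure under unitary conjugation and under restriction to reducing subspaces.

The matrix convex hull $\operatorname{matco}\Gamma(K)$ is the smallest set containing $\Gamma(K)$ that is closed under direct sums and compressions. It consists exactly of the compressions of members of $\Gamma(K)$, because that set is closed under both operations. Closures are taken one matrix size at a time.

**Theorem 5** ([JKMMP, Theorems 1.4 and 2.4]). *Let $K$ be a matricial Γ-convex set with $0\in K$, and suppose $\Gamma(0)=0$. Let $Y$ be a $g$-tuple on $\mathbb C^\ell$ such that $\Gamma(Y)$ is not in the closure of $\operatorname{matco}\Gamma(K)$. Then some monic Γ-pencil of size $\ell$ is positive definite on $K$ and is not positive at $Y$. If $\operatorname{matco}\Gamma(K)$ is closed, this applies to every $Y\notin K$.*

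*Proof.* Lemma 2 gives a pencil $M$ of size $\ell$ that is positive on $\Gamma(K)$ but not at $\Gamma(Y)$. Its constant term is positive because $0\in\Gamma(K)$. With $\widetilde M$ as in (4), the Γ-pencil $\widetilde M\circ\Gamma$ has the required properties.

For the last assertion, suppose $\Gamma(Y)\in\operatorname{matco}\Gamma(K)$. Then $\Gamma(Y)=V^*\Gamma(Z)V$ with $Z\in K$ and $V$ an isometry, which forces $Y\in K$ as in Section 5. ∎

Finally, the closedness statement on which the original proof rests is now a consequence.

**Corollary 6** (see [JKMMP, Theorem 3.3 and Remark 3.4]). *If $K$ is a nonempty, bounded, strongly closed free set, then $\operatorname{opco}\Gamma(K)$ is weakly closed, and hence strongly closed.*

*Proof.* The tuples on $H$ that obey $\Gamma(K)$ form a weakly closed operator convex set containing $\Gamma(K)$. By Proposition 4, each of them lies in $\operatorname{opco}\Gamma(K)$. So the two sets are equal. ∎
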